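\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{booktabs}

\begin{document}

\mainmatter
\title{A Short Hardness Proof for Swap Bribery\\ with Two Positive Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In {\sc Swap Bribery}, a briber pays for exchanges of neighboring candidates in the
voters' rankings, and tries to make a given candidate win within a given budget.
Dorn and Schlotter proved that for $k$-approval with any fixed $k \geq 2$ this problem
is NP-complete, and W[1]-hard with respect to the budget, even if every swap costs
either $1$ or $1+\varepsilon$.

We give a short, self-contained proof of their theorem, including all the additional
restrictions under which they established it. The reduction arranges copies of a single
four-candidate vote in a square grid, and its correctness rests on one potential function
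and a table with six rows.
\end{abstract}


\section{Introduction}\label{sec:introduction}

How expensive is it to change the outcome of an election by paying voters, and how hard
is it to find a cheapest way of doing so? The complexity-theoretic treatment of this
question goes back to Faliszewski, Hemaspaandra, and Hemaspaandra~\cite{FHH09}.
Elkind, Faliszewski, and Slinko~\cite{EFS09} refined their model to {\sc Swap Bribery},
where every exchange of two neighboring candidates in a ranking has its own price.
Related models, which weight or bound the distance between a vote and its bribed
version, were examined by Baumeister, Hogrebe, and Rey~\cite{BHR19} and by Dey~\cite{Dey19}.

For $k$-approval, where a voter gives one point to each of the $k$ candidates he ranks
highest, the difficulty of {\sc Swap Bribery} is governed by the prices; see
Table~\ref{tab:overview}. Dorn and Schlotter~\cite{DS12} solved the case of unit costs in
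polynomial time. Their main hardness theorem says that the smallest departure from this
case is already intractable: with costs in $\{1,1+\varepsilon\}$ the problem is NP-complete
and W[1]-hard with respect to the budget (Theorems~3 and~4 in the arXiv version
of~\cite{DS12}). More recently, Kouteck\'y, Melissinos, Vu, and Sabater~\cite{KMVS26}
obtained NP-completeness for additively separable costs. We know of no proof of the
parameterized statement other than the original one.

\begin{table}[t]
\begin{center}
\begin{tabular}{@{}l@{\hspace{12pt}}l@{\hspace{12pt}}l@{}}
\toprule
Costs & Result & Reference \\
\midrule
all equal to $1$ & P & \cite{DS12} \\
in $\{0,1\}$, with $\beta=0$ & NP-complete & \cite{BD10,EFS09} \\
additively separable & NP-complete & \cite{KMVS26} \\
in $\{1,1+\varepsilon\}$ & NP-complete, W[1]-hard ($\beta$) & \cite{DS12}, {\bf Thm.~\ref{thm_main}} \\
\bottomrule
\end{tabular}
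\end{center}
\caption{{\sc Swap Bribery} for $k$-approval with fixed $k \geq 2$ and budget $\beta$.
The last row is the result reproved here.}
\label{tab:overview}
\end{table}

The reduction in~\cite{DS12} has twelve families of candidates and, apart from the votes
that fix the scores, twelve types of votes. These form one gadget for selecting vertices and
another for testing adjacency, with chains of auxiliary candidates that equalize the lengths
of different routes. Its analysis follows each point along all the routes it might take.
In our reduction a single type of vote performs both the selection and the test, and no
routes have to be compared. Instead, we assign a potential to the candidates such that the
money spent on a vote is at least the potential gained in it, with equality only if the vote
is used as intended or not at all. The total gain needed is exactly the budget.

Several ingredients are borrowed. From Dorn and Schlotter we take the dummy and guard
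candidates, the use of a tight budget, and the four-candidate vote with two expensive swaps.
One step of their analysis also uses a sum of indices as a measure, which is akin to our
potential. Encoding a clique by a grid whose rows and columns carry vertices is the idea
behind Marx's {\sc Grid Tiling} problem~\cite{Marx07}, see also~\cite[Chapter~14]{CFK15},
and node potentials are the usual certificates of optimality for minimum cost flows.
What we add is the observation that the four-candidate vote can serve directly as a grid cell,
and the potential that proves this. The proof of the theorem uses no outside result except
the hardness of {\sc Clique}.

Section~\ref{sec:preliminaries} fixes the notation. Section~\ref{sec:hardness} contains the
reduction, followed by the restricted versions of the theorem, and
Section~\ref{sec:conclusion} closes with a question.


\section{Preliminaries}\label{sec:preliminaries}

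{\bf Elections.}
An \emph{election} consists of a set of candidates and a list of \emph{votes}, each of which
is a linear order of the candidates. Under \emph{$k$-approval}, a vote \emph{approves} the
candidates in its first $k$ positions and gives one point to each of them.
The \emph{score} of a candidate is its total number of points, and all candidates of maximum
score are \emph{winners}. We write $[h]$ for $\{1,\dots,h\}$.

\vspace{4pt}
\noindent
{\bf Swap Bribery.}
A \emph{swap} exchanges two candidates that are currently adjacent in a vote. Its cost may
depend on the vote and on the two candidates. A \emph{bribery} is a sequence of swaps, and
its cost is the sum of their costs.

\begin{quote}
\textsc{Swap Bribery}\\
\textbf{Given:} An election, a candidate $p$, the costs of all swaps, and a budget~$\beta$.\\
\textbf{Question:} Does some bribery of cost at most $\beta$ make $p$ a winner?
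\end{quote}

\noindent
Such a bribery is a \emph{solution}. To turn one ranking into another, every pair of
candidates on which the two rankings disagree must be swapped, and swapping each of these
pairs once suffices. Since costs are part of the input, we take $\varepsilon$ to be
rational; the hardness proof is the same for every real $\varepsilon>0$.

\vspace{4pt}
\noindent
{\bf Parameterized complexity.}
We refer to~\cite{CFK15} for the basic notions. The following problem is
NP-hard~\cite{Karp72}, and W[1]-hard with parameter $h$~\cite{DF95}.

\begin{quote}
\textsc{Clique}\\
\textbf{Given:} A simple graph $G=(U,E)$ and an integer $h$ with $2 \leq h \leq |U|$.\\
\textbf{Question:} Does $G$ contain $h$ pairwise adjacent vertices?
\end{quote}

\noindent
Hence a polynomial-time reduction from {\sc Clique} in which $\beta$ depends only on $h$
proves both NP-hardness and W[1]-hardness with parameter~$\beta$.


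\section{Hardness for two positive costs}\label{sec:hardness}

In the election constructed below, one surplus point has to cross each row and each column
of an $h \times h$ grid. Every such point carries the name of a vertex. The budget forces the
points to move in pairs, so that the point of row $i$ and the point of column $j$ pass
through the cell $(i,j)$ in the same vote. This vote exists only if their two vertices are
compatible.

\begin{theorem}[Dorn and Schlotter]\label{thm_main}
Fix $k \geq 2$ and $\varepsilon>0$. Then {\sc Swap Bribery} for $k$-approval with costs in
$\{1,1+\varepsilon\}$ is \\
(1) NP-complete, and \\
(2) W[1]-hard when parameterized by the budget $\beta$, which is also the maximum number of
swaps allowed.
\end{theorem}

\begin{proof}
The problem is in NP, since we can guess the bribed votes and add up the costs of the
reversed pairs. For hardness, let $G=(U,E)$ and $h$ form an instance of {\sc Clique}.
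We set $\beta=4h^2$.

{\bf Candidates.}
The \emph{grid candidates} are
\[
a^x_{i,j} \quad (i \in [h],\ j \in [h+1],\ x \in U)
\qquad\text{and}\qquad
b^y_{i,j} \quad (i \in [h+1],\ j \in [h],\ y \in U),
\]
with the convention that superscripts are ignored on the boundary of the grid. That is, all
symbols $a^x_{i,1}$ with $x \in U$ denote one candidate $a_{i,1}$, and likewise for
$a_{i,h+1}$, $b_{1,j}$, and $b_{h+1,j}$. We call $a_{i,1}$ and $a_{i,h+1}$ the \emph{source}
and the \emph{sink} of row~$i$, and $b_{1,j}$ and $b_{h+1,j}$ the source and the sink of
column~$j$.

We add $\beta+1$ \emph{guards}. Grid candidates and guards together are the \emph{rivals}.
The remaining candidates are $p$ and the \emph{dummies} introduced next.

{\bf Votes.}
We specify a vote by an initial segment, its \emph{head}. The head is followed by all guards
not contained in it, and then by all other candidates in any order. The symbol $\ast^r$
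stands for $r$ new dummies, which occur in no other head.

For $i,j \in [h]$ and $x,y \in U$ such that either $i=j$ and $x=y$, or $i \neq j$ and
$xy \in E$, the \emph{cell} $(i,j)$ contains the \emph{grid vote}
\[
v_{i,j}(x,y)=\bigl(\ast^{k-2},\ a^x_{i,j},\ b^y_{i,j},\ a^x_{i,j+1},\ b^y_{i+1,j}\bigr).
\]
When a grid vote is understood, we write $a,b,a',b'$ for its four grid candidates, in this
order. Initially it approves $a$ and $b$. It is \emph{flipped} if it approves $a'$ and $b'$
instead; see Figure~\ref{fig_cell}.

\begin{figure}[t]
\[
\begin{array}{ccccc}
 & & b^y_{i,j} & & \\
 & & \downarrow & & \\
a^x_{i,j} & \longrightarrow & \boxed{\,v_{i,j}(x,y)\,} & \longrightarrow & a^x_{i,j+1} \\
 & & \downarrow & & \\
 & & b^y_{i+1,j} & &
\end{array}
\]
\caption{Flipping a grid vote moves one point along row $i$ and one point along column~$j$.}
\label{fig_cell}
\end{figure}

Let $K$ be the number of grid votes plus one. For each candidate $q$ that is a rival or $p$,
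we add \emph{padding votes} $(\ast^{k-1},q)$ until the score of $q$ is
\[
K+1 \text{ if $q$ is a source,} \qquad K-1 \text{ if $q$ is a sink,} \qquad K \text{ otherwise.}
\]
Each dummy has score $1 \leq K$.

{\bf Costs.}
Swapping two grid candidates whose subscripts have the same sum costs $1+\varepsilon$, and
any other swap costs $1$. So among the six pairs formed by $a,b,a',b'$ in a grid vote, the
expensive ones are $ab$ and $a'b'$.

{\bf Construction time.}
There are $O(h^2|U|)$ rivals, and $K \leq h^2|U|^2+1$. Each candidate needs at most $K+1$
padding votes, and each vote introduces fewer than $k$ dummies. Thus the construction takes
polynomial time. We show that $G$ has a clique of size $h$ if and only if there is a solution.

{\bf Direction $\Longrightarrow$.}
Let $x_1,\dots,x_h$ form a clique. Then $v_{i,j}(x_i,x_j)$ exists for all $i,j \in [h]$, and
we flip each of these votes by moving $a'$ and then $b'$ past $b$ and $a$. This takes four
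swaps of cost $1$ per cell, so the total cost is $\beta$. In each row and each column, one
point is passed from the source to the sink. Now $p$ and all rivals have score $K$, so $p$ is
a winner.

{\bf Direction $\Longleftarrow$.}
Consider any solution. We argue in three steps.

\emph{Step 1: The final scores are forced.}
At most $\beta$ swaps are made, so a vote can only come to approve candidates from its
first $k+\beta$ positions, and these are members of its head or guards. Now $p$ and the
dummies are approved from the start wherever they occur in a head, so they cannot gain a
point in any vote. Hence the total score of the rivals does not decrease, and $p$ ends with
at most $K$ points. The average score of the rivals was $K$, and none of them may end
above~$p$. Therefore \emph{every rival ends with exactly $K$ points}, and neither $p$ nor
a dummy loses a point.

It follows that each of the $K(\beta+1)$ padding votes of the guards still approves a guard.
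This accounts for all points of the guards, so no other vote approves one. Consequently, the
grid candidates gain and lose points only in grid votes, and each grid vote ends up approving
its dummies and two of $a,b,a',b'$.

\emph{Step 2: Points move only by flips.}
Define the \emph{potential} of the grid candidates by
\[
\varphi(a^x_{i,j})=2(i+j), \qquad \varphi(b^y_{i,j})=2(i+j)+1+\varepsilon .
\]
The \emph{gain} of a grid vote is the total potential of the two grid candidates it approves
after the bribery, minus $\varphi(a)+\varphi(b)$. The potentials of $a,b,a',b'$ are
\[
t, \qquad t+1+\varepsilon, \qquad t+2, \qquad t+3+\varepsilon
\]
for some $t$. A candidate that ends up approved must be swapped with every candidate that
preceded it and ends up unapproved. This gives the following table.

\begin{center}
\begin{tabular}{@{}l@{\hspace{18pt}}l@{\hspace{18pt}}l@{\hspace{18pt}}l@{}}
\toprule
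approved pair & necessary swaps & their cost & gain \\
\midrule
$a,\ b$   & none                       & $0$              & $0$ \\
$a,\ a'$  & $ba'$                      & $1$              & $1-\varepsilon$ \\
$b,\ a'$  & $ab,\ aa'$                 & $2+\varepsilon$  & $2$ \\
$a,\ b'$  & $bb',\ a'b'$               & $2+\varepsilon$  & $2$ \\
$b,\ b'$  & $ab,\ ab',\ a'b'$          & $3+2\varepsilon$ & $3+\varepsilon$ \\
$a',\ b'$ & $aa',\ ab',\ ba',\ bb'$    & $4$              & $4$ \\
\bottomrule
\end{tabular}
\end{center}

\noindent
So the amount spent on a grid vote is at least its gain, and strictly more in the four middle
cases. By Step~1, each source loses one point overall, each sink gains one, and all other
grid candidates keep their scores. In each of the $2h$ rows and columns of the grid, the
potential of the sink exceeds that of the source by $2h$. Hence the gains add up to
$2h \cdot 2h=\beta$. As the solution costs at most $\beta$, the four middle cases do not
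occur. Thus \emph{exactly $h^2$ grid votes are flipped, and all others approve the same
candidates as before}.

\emph{Step 3: The flipped votes describe a clique.}
Fix a row $i$. Its source loses a point, so for some vertex $x_i$ a vote of the form
$v_{i,1}(x_i,\cdot)$ is flipped. If a vote $v_{i,j}(x_i,\cdot)$ with $j<h$ is flipped, then
$a^{x_i}_{i,j+1}$ gains a point in it. This candidate has score $K$ both before and after the
bribery, so it also loses a point, which can only happen in a flipped vote
$v_{i,j+1}(x_i,\cdot)$. By induction, every cell of row $i$ contains a flipped vote with first
argument~$x_i$. In the same way, for each column $j$ there is a vertex $y_j$ such that every
cell of column $j$ contains a flipped vote with second argument~$y_j$.

There are $h^2$ cells and only $h^2$ flipped votes. So the cell $(i,j)$ contains exactly one,
and it must be $v_{i,j}(x_i,y_j)$. The existence of these votes means that $x_i=y_i$ for all
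$i$, and that $x_iy_j \in E$ for all $i \neq j$. Hence $x_1,\dots,x_h$ form a clique of
size~$h$.
\qed
\end{proof}

The further restrictions considered in~\cite{DS12} need no new construction.
\begin{itemize}
\item The cost of a swap was defined in terms of the two candidates alone.
\item The solution obtained from a clique makes $\beta$ swaps in total and at most four in
any vote, while the converse direction assumes no limit other than the budget. So imposing
these limits does not change the answer.
\item If $p$ has to be the only winner, we give it one more padding vote. Then $p$ ends with
at most $K+1$ points, so again no rival may end with more than $K$, and the rest of the proof
is unchanged.
\end{itemize}
This gives the theorem in its full form.

\begin{theorem}[Restricted form of Theorem~\ref{thm_main}]
For every fixed $k \geq 2$ and $\varepsilon>0$, both statements of Theorem~\ref{thm_main}
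remain true if each pair of candidates has the same swap cost in all votes and at most four
swaps may be made in any one vote. This holds whether $p$ has to become a winner or the only
winner.
\end{theorem}


\section{Conclusion}\label{sec:conclusion}

We have derived the hardness of {\sc Swap Bribery} for $k$-approval with two positive costs
from one type of vote and one potential function. A side effect is a smaller budget: for
cliques of size $h$ it is $4h^2$, compared with $h^3+10h^2$ in~\cite{DS12}. Under the
Exponential Time Hypothesis, {\sc Clique} cannot be solved in time $f(h)\,|U|^{o(h)}$ for any
computable function $f$~\cite{CHKX06}. Under the same hypothesis, our reduction therefore
excludes running time $f(\beta)\,N^{o(\sqrt{\beta})}$ on instances of size $N$ with costs in
$\{1,1+\varepsilon\}$. Trying all sequences of at most $\beta$ swaps takes time
$N^{O(\beta)}$, and it would be interesting to determine the right exponent.


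\end{document}
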